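\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\TV}[1]{\big\|#1\big\|_{TV}}

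\title{Optimal Time Scales for Particle Trajectories of Quantum Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A particle on the quantized torus, with Planck constant $1/N$, is alternately measured and evolved by a quantum map with Lyapunov exponent $\Gamma$. Borns-Weil and Oltman proved that the record of the measurements is close in total variation to a classical one for times below $\frac12t_E$, where $t_E=\Gamma^{-1}\log N$, provided the initial state converges fast enough to its defect measure. We prove a correspondence for every initial state up to time $t_E$. For hyperbolic linear maps we reach $2t_E$ in the maximally mixed state. If moreover the Kraus symbols have small supports, the correspondence lasts for $o(N^2)$ steps. Exactly solvable examples show that all three time scales are optimal.
\end{abstract}
\maketitle

\section{Introduction}

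A quantum particle that is measured again and again leaves a random record $(q_0,\dots,q_n)$, called its quantum trajectory. In the semiclassical limit the record should look like a noisy observation of one classical orbit. This paper is about how long that remains true.

Borns-Weil and Oltman \cite{BO} studied the question on the quantized torus. They proved the correspondence for times below half of the \emph{Ehrenfest time}
\[
t_E:=\Gamma^{-1}\log N,
\]
and gave numerical evidence that this restriction is needed for chaotic maps. It is indeed needed when a coherent state is compared with its defect measure (Remark \ref{r:coherent}). We show that the record nevertheless stays classical for longer. Depending on the state and on the measurement, the time scale is $t_E$, $2t_E$ or $N^2$.

\subsection{Model}

We use the model of \cite{BO}; details are in \S\ref{s:background}. The state is a density operator $\rho$ on the quantized torus $H_N$, and $h=(2\pi N)^{-1}$. The measurement has Kraus operators $A_q=\Op_N(f_q)$, with outcomes $q$ in a space $(\Omega,\nu)$. Between measurements the state evolves by a unitary $U$ that quantizes a symplectic map $\phi$ of $\T^{2d}=\R^{2d}/\Z^{2d}$ with Lyapunov exponent $\Gamma$. The record has law
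\begin{equation}\label{e:quantum}
\dd\bP^{(n)}_{N,\rho}=\tr(K_q\rho K_q^*)\dd\nu(q_0)\cdots\dd\nu(q_n),\qquad K_q=UA_{q_n}\cdots UA_{q_0}.
\end{equation}
A classical particle with initial distribution $\mu$ gives the law
\begin{equation}\label{e:classical}
\dd P^{(n)}_\mu=\Big(\int_{\T^{2d}}\prod_{t=0}^n|f_{q_t}(\phi^t\zeta)|^2\dd\mu(\zeta)\Big)\dd\nu(q_0)\cdots\dd\nu(q_n).
\end{equation}
A superscript $[n_0,n]$ denotes the marginal law of $(q_{n_0},\dots,q_n)$. We normalize total variation by $\|P\|_{TV}=\sup_{|F|\le1}|\int F\dd P|$.

The theorem of \cite[\S3]{BO} assumes that $\rho=\rho_N$ has a $(\delta,\theta)$-defect measure $\mu$, where $\delta<\frac12$ (Definition \ref{d:defect}). It bounds the distance between \eqref{e:quantum} and \eqref{e:classical} by $CN^{-\min(1-2\delta,\theta)}$ for $n<\delta\log(N/C_0)/(\Gamma+\eps)$. Our results can be summarized as follows.

\begin{thm*}[Main result]
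Let $\eps>0$.
\begin{enumerate}
\item For every $\rho$ and $n$ there is an explicit probability measure $\mu$ such that
\[
\TV{\bP^{(n)}_{N,\rho}-P^{(n)}_\mu}\le C_\eps\, e^{(\Gamma+\eps)n}/N .
\]
\item Let $\phi$ be linear and hyperbolic, let $\rho=N^{-d}I$, and let $\mu$ be Lebesgue measure. Then the distance tends to zero for $n\le(2-\eps)t_E$.
\item Let $\phi$ be linear and hyperbolic, and let the measurement be localized \textup(Definition \ref{d:localized}\textup). For $\rho=N^{-d}I$, and for Lagrangian states transverse to the stable direction,
\[
\TV{\bP^{(n)}_{N,\rho}-P^{(n)}_\mu}\le C\sqrt{n+1}/N ,
\]
where $\mu$ is the defect measure. For an arbitrary state the same bound holds with a suitable $\mu$ and an extra term $Ce^{-\gamma n_0}$, $\gamma>0$, once the first $n_0$ outcomes are discarded.
\item The times $t_E$, $2t_E$ and $N^2$ in \textup{(1)--(3)} are optimal, even if $\mu$ may be chosen freely.
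\end{enumerate}
\end{thm*}

The precise statements are Theorems \ref{t:general}--\ref{t:sharp}. Theorem \ref{t:general} also improves the rate of \cite{BO} to $N^{-\min(1-\delta,\theta)}$ under the hypotheses of that paper. Optimality is proved by examples for Arnold's cat map, and we do not claim it for each map and measurement. We do not treat nonlinear Anosov maps in (2) and (3).

\subsection{Previous Work}

Ballesteros, Benoist, Fraas and Fr\"ohlich \cite{BBFF} solved the model with Gaussian position measurements and a quadratic Hamiltonian on $\R^d$, describing the record through a classical process with dynamical noise. Benoist, Fraas and Fr\"ohlich \cite{BFF} proved the semiclassical limit for more general Hamiltonians and fixed $n$. Borns-Weil and Oltman \cite{BO} moved to the torus and let $n$ grow. We know of no later improvement of their theorem.

A related line of work compares Lindblad and Fokker--Planck evolution beyond the Ehrenfest time; see Hern\'andez--Ranard--Riedel \cite{HRR1}, Galkowski--Zworski \cite{GZ} and Li \cite{Li}. Those results need a diffusion strength much larger than $h^{4/3}$, and a cubic Hamiltonian shows this to be necessary in general \cite{HRR2}. In our model the diffusion caused by measurement has strength only $h^2$, the classical dynamics has no noise, and the whole record is compared.

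Several ideas below come from the study of closed systems. Centering a time interval at its midpoint in order to double the range of Egorov's theorem is a standard device, used for instance by Anantharaman and Nonnenmacher \cite{AN}. Their propagation of Lagrangian states through a sequence of small cutoffs is the model for Appendix \ref{a:plane}. What we add there is a second-order comparison of isometries, which treats all records at once and lasts for $N^2$ steps. The times $t_E$ and $2t_E$ for unmeasured cat maps, and the values of $N$ with short quantum period, appear in Bonechi--De Bi\`evre \cite{BDB} and Faure--Nonnenmacher--De Bi\`evre \cite{FND}. Our lower bounds exclude all classical initial distributions at once, in the spirit of Leggett and Garg \cite{LG}.

\section{Background}\label{s:background}

We take $N$ even, as is needed to quantize linear maps. (Parity plays no role in Theorem \ref{t:general} for Hamiltonian evolution.) Constants, including those in $O(h^\infty)$, never depend on $N$, on the number of steps, on the outcomes, or on the test function $F$. All upper bounds are trivial for bounded $N$, so we take $N$ large.

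\subsection{Semiclassical Analysis on the Real Line}

Let $\Op_h$ be the Weyl quantization and $\#$ the Moyal product. For $L\ge1$ we write $a\in S(L)$ if $|\partial^\alpha a|\le C_\alpha L^{|\alpha|}$ on $\R^{2d}$, with $C_\alpha$ independent of all parameters. If $a\in S(L)$, $b\in S(L')$, $p\in S(1)$ and $L,L'\le h^{-1/2}$, then
\begin{gather}
\|\Op_h(a)\|\le C,\qquad \|\Op_h(a)\Op_h(b)-\Op_h(ab)\|\le ChLL',\label{e:product}\\
\big\|\tfrac ih[\Op_h(p),\Op_h(a)]-\Op_h(\{p,a\})\big\|\le Ch^2L^3\le ChL.\label{e:commutator}
\end{gather}
These follow from \cite[Chapter 4]{Zw}. Symbols in $S(h^{-1/2})$ give bounded operators, and the remainder after $K$ terms of the expansion of $a\#b$ lies in $(hLL')^KS(h^{-1/2})$.

For $w=(y,\eta)$ let $T_w\psi(x)=e^{i\eta\cdot(x-y/2)/h}\psi(x-y)$. For a symplectic matrix $\kappa$ let $\wh\kappa$ be a metaplectic operator quantizing it. Then
\[
T_w^*\Op_h(a)T_w=\Op_h(a(\cdot+w)),\qquad \wh\kappa^{\,*}\Op_h(a)\wh\kappa=\Op_h(a\circ\kappa),\qquad \wh\kappa\, T_w=T_{\kappa w}\wh\kappa .
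\]
A symbol in $S(1)$ is \emph{concentrated} on a closed set if it and all its derivatives are uniformly $O(h^\infty)$ outside that set. By the expansion of $\#$, a product of concentrated symbols is concentrated on the intersection of the sets. A family $\psi\in\cS(\R^d)$, bounded in $L^2$, is \emph{microlocalized} in a compact set $\Sigma$ if $\Op_h(a)\psi=O(h^\infty)$ in $\cS$ whenever $a\in S(1)$ vanishes within a fixed distance of $\Sigma$.

\subsection{The Quantized Torus}

The space $H_N\subset\cS'(\R^d)$ consists of the distributions fixed by all $T_k$, $k\in\Z^{2d}$. It has the orthonormal basis $Q_j=N^{-d/2}\sum_{k\in\Z^d}\delta_{k+j/N}$, $j\in(\Z/N\Z)^d$. For periodic $a$, the restriction $\Op_N(a)$ of $\Op_h(a)$ to $H_N$ satisfies
\begin{equation}\label{e:norm}
\|\Op_N(a)\|_{H_N\to H_N}\le\|\Op_h(a)\|_{L^2\to L^2};
\end{equation}
see \cite[\S2.2]{DJ}. Hence \eqref{e:product} and \eqref{e:commutator} hold on $H_N$. For $\ell=(\ell',\ell'')\in\Z^{2d}$ put $e_\ell(z)=e^{2\pi i\ell\cdot z}$. Then
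\begin{equation}\label{e:weyl}
\Op_h(e_\ell)=T_{(-\ell'',\ell')/N},\qquad N^{-d}\tr\Op_N(e_\ell)=\mathbf 1_{\ell\in N\Z^{2d}}.
\end{equation}

For $\psi\in\cS(\R^d)$ let $\Pi\psi=\sum_{k\in\Z^{2d}}T_k\psi$. Poisson summation gives $\Pi\psi=\sum_j\la\psi,Q_j\ra Q_j$. So for $\Phi\in H_N$ the inner product $\la\Pi\psi,\Phi\ra_{H_N}$ equals the distributional pairing $\la\psi,\Phi\ra$. For $c\in\cS(\R^{2d})$ with periodization $c^{\rm per}$ we have $\Pi\Op_h(c)\Phi=\Op_N(c^{\rm per})\Phi$. Therefore
\begin{equation}\label{e:lift}
\|\Op_h(c)\Phi\|_{L^2}^2=\big\la\Op_N\big((\bar c\#c)^{\rm per}\big)\Phi,\Phi\big\ra_{H_N}.
\end{equation}
If $\|\psi\|_{L^2}=1$, then also
\begin{equation}\label{e:frame}
\int_{[0,1]^{2d}}|\Pi T_z\psi\ra\la\Pi T_z\psi|\dd z=N^{-d}I.
\end{equation}
Indeed, let $\Phi=\sum c_jQ_j$ and $z=(y,\eta)$. By Parseval's identity, the integral of $|\la T_z\psi,\Phi\ra|^2$ in $\eta$ is $N^{-d}\sum_{j\in\Z^d}|c_j|^2|\psi(j/N-y)|^2$. Its integral in $y$ is $N^{-d}\|\Phi\|^2$.

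\begin{defi}[Husimi measure]
Let $\mathcal G_h(z)=(\pi h)^{-d}e^{-|z|^2/h}$. The Husimi measure of $\rho$ is defined by $\int a\dd\,\mathrm{Hus}(\rho)=\tr(\rho\Op_N(a*\mathcal G_h))$.
\end{defi}

This is a probability measure. If $0\le a\le1$, the anti-Wick operator $\Op_h(a*\mathcal G_h)$ lies between $0$ and $I$, so $\Op_N(a*\mathcal G_h)\ge0$ by \eqref{e:norm} applied to $1-a*\mathcal G_h$.

\begin{defi}[$(\delta,\theta)$-defect measure \cite{BO}]\label{d:defect}
Let $0\le\delta<\frac12$ and $\theta>0$. A family $\rho_N$ has $(\delta,\theta)$-defect measure $\mu$ if $\tr(\rho_N\Op_N(a))=\int a\dd\mu+O(N^{-\theta})$ for periodic $a\in S(N^\delta)$, with a constant depending only on the seminorms of $a$.
\end{defi}

\subsection{Measurement Procedure}

Let $\Omega$ be a compact metric space with a finite Borel measure $\nu$. The symbols $f_q$ are independent of $N$, measurable in $q$, and bounded in $C^\infty(\T^{2d})$. They satisfy $\int A_q^*A_q\dd\nu(q)=I$ for every $N$.

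\begin{lem}\label{l:normal}
On $L^2(\R^d)$ we have $\int\Op_h(f_q)^*\Op_h(f_q)\dd\nu=I+O(h^\infty)$. Moreover,
\begin{equation}\label{e:normal}
\int|f_q|^2\dd\nu=1,\qquad\int\{\bar f_q,f_q\}\dd\nu=0 .
\end{equation}
\end{lem}

\begin{proof}
The symbol $r=\int\bar f_q\#f_q\dd\nu-1$ is in $S(1)$, and $\Op_N(r)=0$. Taking the trace against $\Op_N(e_\ell)^*$ and using \eqref{e:weyl} gives $|\hat r(\ell)|\le\sum_{k\ne0}|\hat r(\ell+Nk)|$. Thus the Fourier coefficients with $|\ell|_\infty\le N/2$ are $O(h^\infty)$. The others are $O(h^\infty|\ell|^{-\infty})$ by smoothness. Hence $r=O(h^\infty)$ in $C^\infty$. The first two terms of the expansion of $r$ give \eqref{e:normal}.
\end{proof}

For a vector $\Phi\in H_N$ of any norm, $\bP^{(n)}_{N,\Phi}$ means \eqref{e:quantum} with $\rho=|\Phi\ra\la\Phi|$. We likewise allow finite measures $\mu$ in \eqref{e:classical}. For Hilbert space valued functions $X,Y$ of the record, the Cauchy--Schwarz inequality gives
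\begin{equation}\label{e:CS}
\int\big|\,\|X(q)\|^2-\|Y(q)\|^2\big|\dd\nu^{n+1}\le(\|X\|_{L^2}+\|Y\|_{L^2})\,\|X-Y\|_{L^2}.
\end{equation}

\subsection{Evolution Procedure}

Fix $M\in\mathrm{Sp}(2d,\Z)$ and a real $p\in C^\infty(\T^{2d})$. Put
\[
U=e^{-i\Op_N(p)/h}\,\wh M|_{H_N},\qquad \phi=\exp(H_p)\circ M,\qquad \Gamma=\lim_{t\to\infty}\tfrac1t\log\|D\phi^t\|_{L^\infty}.
\]
The two cases in \cite{BO} are $p=0$ and $M=I$.

Fix a nondecreasing sequence $L_j\ge1$ such that $a\circ\phi^{\pm j}\in S(L_j)$, uniformly in $j\ge0$, for periodic $a\in S(1)$. Put
\[
\Lambda_k=L_0+\dots+L_k .
\]
For any $\eps>0$ one may take $L_j=e^{(\Gamma+\eps)j}$. This is \cite[Appendix C]{BO} applied to $\phi$ and $\phi^{-1}$, which have the same exponent because a symplectic matrix and its inverse have the same norm. If $p=0$, one may take $L_j=\max_{i\le j}\|M^i\|$.

Differentiating $e^{i\tau\Op_N(p)/h}\Op_N(b\circ\exp((1-\tau)H_p))e^{-i\tau\Op_N(p)/h}$ in $\tau$ and using \eqref{e:commutator} gives
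\begin{equation}\label{e:egorov1}
\|U^{-1}\Op_N(b)U-\Op_N(b\circ\phi)\|\le ChL,\qquad b\in S(L),\quad hL^2\le1.
\end{equation}
The same holds for $U^{-1}$ and $\phi^{-1}$. By iteration,
\begin{equation}\label{e:egorov}
\|U^{-j}\Op_N(a)U^j-\Op_N(a\circ\phi^j)\|\le Ch\Lambda_{|j|},\qquad a\in S(1),\quad hL_{|j|}^2\le1 .
\end{equation}

We call the evolution \emph{hyperbolic} if $p=0$ and $M$ has no eigenvalue of modulus one. Its stable and unstable spaces $E_s,E_u$ are then complementary Lagrangian subspaces. So there are linear symplectic coordinates $(u,s)=\kappa(x,\xi)$ and $\gamma>0$ such that
\begin{equation}\label{e:kappa}
\kappa M\kappa^{-1}(u,s)=(Gu,G^{-T}s),\qquad\|G^{-1}\|\le e^{-\gamma}.
\end{equation}
When $d=1$ we may take $\gamma=\Gamma$ and $L_j=e^{\Gamma j}$.

\begin{defi}[localized measurement]\label{d:localized}
The measurement is localized if, for all $q,q'$, the set $\supp f_{q'}\cap M(\supp f_q)\subset\T^{2d}$ has diameter at most $r_0:=(40\|M\|^2)^{-1}$.
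\end{defi}

This is a condition at a fixed scale, independent of $N$. It holds for $f_q=f(\cdot-q)$, $\Omega=\T^{2d}$, when $f$ has small support. It also holds for position measurements $f_q=f(x-q)$, $\Omega=\T^d$, when $f$ has small support and the upper right block of $M$ has determinant $\pm1$. In that case $z\mapsto(x(M^{-1}z),x(z))$ is an automorphism of $\T^{2d}$.

\section{Main Results and Proofs}

\begin{thm}\label{t:general}
\textup{(a)} For a density operator $\rho$ on $H_N$ and $n\ge0$, put $m=\lfloor n/2\rfloor$ and
\[
\mu_{\rho,n}=(\phi^{-m})_*\mathrm{Hus}(U^m\rho U^{-m}).
\]
Then, with $C$ independent of $\rho$,
\[
\TV{\bP^{(n)}_{N,\rho}-P^{(n)}_{\mu_{\rho,n}}}\le C\Lambda_{\lceil n/2\rceil}^2/N .
\]
In particular the distance is at most $C_\eps e^{(\Gamma+\eps)n}/N$ for each $\eps>0$. For a hyperbolic evolution with $d=1$ one may take $\eps=0$.

\textup{(b)} If $\rho_N$ has $(\delta,\theta)$-defect measure $\mu$ and $n\le\delta\log N/(\Gamma+\eps)$, then
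\[
\TV{\bP^{(n)}_{N,\rho_N}-P^{(n)}_\mu}\le CN^{-\min(1-\delta,\theta)} .
\]
\end{thm}

\begin{thm}\label{t:trace}
Let the evolution be hyperbolic and $\rho=N^{-d}I$. For every integer $K>2d$,
\[
\TV{\bP^{(n)}_{N,\rho}-P^{(n)}_{\rm Leb}}\le C\frac{\sqrt{n+1}}N+C_K\Big(\frac{\Lambda_{\lceil n/2\rceil}}N\Big)^K .
\]
In particular the distance is $O(\sqrt{\log N}/N)$ for $n\le(2-\eps)t_E$.
\end{thm}

\begin{thm}\label{t:local}
Let the evolution be hyperbolic and the measurement localized.

\textup{(a)} For every density operator $\rho$ and all $0\le n_0\le n$ there is a probability measure $\mu$ on $\T^{2d}$ such that, with $C$ independent of $\rho$,
\[
\TV{\bP^{[n_0,n]}_{N,\rho}-P^{[n_0,n]}_\mu}\le C\Big(e^{-\gamma n_0}+\frac{\sqrt{n-n_0+1}}N\Big).
\]

\textup{(b)} In each of the following cases, $\TV{\bP^{(n)}_{N,\rho}-P^{(n)}_\mu}\le C\sqrt{n+1}/N$ for all $n$.
\begin{enumerate}
\item[(i)] $\rho=N^{-d}I$ and $\mu$ is Lebesgue measure.
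\item[(ii)] $E_s\cap\{\xi=0\}=\{0\}$, $\mu=|g(x)|^2\dd x\otimes\delta_{\xi_0}$, and $\rho$ is the projection onto the Lagrangian state
\[
\Psi[g]=N^{-d/2}\sum_{j\in(\Z/N\Z)^d}g(j/N)e^{2\pi ij\cdot\xi_0}Q_j .
\]
Here $g\in C^\infty(\T^d)$ is fixed, $\|g\|_{L^2}=1$, and $\xi_0\in[0,1)^d\cap N^{-1}\Z^d$.
\end{enumerate}
\end{thm}

\begin{rem}
The estimates in the proof of Theorem \ref{t:general} give $\int a\dd\mu_{\rho,n}=\tr(\rho\Op_N(a))+O(\Lambda_m^2/N)$ for fixed $a$. So in the range where part (a) gives convergence, $\mu_{\rho_N,n}$ tends weakly to the defect measure of $\rho_N$, if there is one.
\end{rem}

\subsection{Up to the Ehrenfest Time}

We test both laws against a function $F$ of the record with $|F|\le1$. The next two lemmas use the normalization of the measurement to avoid constants that grow exponentially in $n$.

\begin{lem}\label{l:symbol}
Let $I\subset\{0,\dots,n\}$ be nonempty and $m\in\Z$. Uniformly in the outcomes $q_t$, $t\notin I$,
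\[
\int F(q)\prod_{t\in I}|f_{q_t}\circ\phi^{t-m}|^2\dd\nu(q_t)\in S\Big(\sum_{t\in I}L_{|t-m|}\Big).
\]
\end{lem}

\begin{proof}
Apply $k$ derivatives. Leibniz's rule gives one term for each $(t_1,\dots,t_k)\in I^k$, listing the factors on which the derivatives fall. Bound $|F|$ by $1$. Each undifferentiated factor then integrates to $1$ by \eqref{e:normal}. At most $k$ factors remain, so the term is at most $C_k\prod_iL_{|t_i-m|}$. Now sum over $I^k$.
\end{proof}

\begin{lem}\label{l:telescope}
Let $\int A_{t,q}^*A_{t,q}\dd\nu(q)=I$ for $0\le t\le n$, and put
\[
E=\int F(q)\,(A_{n,q_n}\cdots A_{0,q_0})^*(A_{n,q_n}\cdots A_{0,q_0})\dd\nu^{n+1}.
\]
Let $B_t$ be operator valued functions of $(q_0,\dots,q_{t-1})$, with $B_{n+1}=F\cdot I$. Then
\[
\|E-B_0\|\le\sum_{t=0}^n\ \sup_{q_0,\dots,q_{t-1}}\Big\|\int A_{t,q_t}^*B_{t+1}A_{t,q_t}\dd\nu(q_t)-B_t\Big\| .
\]
\end{lem}

\begin{proof}
Put $E_{n+1}=F\cdot I$ and $E_t=\int A_{t,q_t}^*E_{t+1}A_{t,q_t}\dd\nu(q_t)$, so that $E_0=E$. The map $\Phi\mapsto(A_{t,q}\Phi)_q$ is an isometry, so $\|\int A_{t,q}^*X_qA_{t,q}\dd\nu\|\le\sup_q\|X_q\|$. Hence $\sup\|E_t-B_t\|$ exceeds $\sup\|E_{t+1}-B_{t+1}\|$ by at most the $t$-th term of the sum.
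\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
(a) Write $\Lambda=\Lambda_{\lceil n/2\rceil}$. We may assume $h\Lambda^2\le1$. Put
\[
A_{t,q}=U^{m-t}A_qU^{t-m},\qquad g_{t,q}=f_q\circ\phi^{t-m},\qquad\rho_m=U^m\rho U^{-m}.
\]
Then $K_q=U^{n+1-m}A_{n,q_n}\cdots A_{0,q_0}U^m$. So $\int F\dd\bP^{(n)}_{N,\rho}=\tr(\rho_mE)$, with $E$ as in Lemma \ref{l:telescope}.

Let $b_{n+1}=F$ and $b_t=\int|g_{t,q_t}|^2b_{t+1}\dd\nu(q_t)$. Lemma \ref{l:symbol} gives $b_t\in S(\Lambda)$. By \eqref{e:egorov}, $A_{t,q}=\Op_N(g_{t,q})+O(h\Lambda)$. Since $g_{t,q}\in S(L_{|t-m|})$, two uses of \eqref{e:product} give
\[
\big\|A_{t,q_t}^*\Op_N(b_{t+1})A_{t,q_t}-\Op_N(|g_{t,q_t}|^2b_{t+1})\big\|\le Ch\Lambda L_{|t-m|}.
\]
Lemma \ref{l:telescope} with $B_t=\Op_N(b_t)$ now yields $\|E-\Op_N(b_0)\|\le Ch\Lambda^2$. As $\mathcal G_h$ is even, Taylor's formula gives $b_0*\mathcal G_h-b_0\in h\Lambda^2S(\Lambda)$. Therefore
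\[
\int F\dd\bP^{(n)}_{N,\rho}=\int b_0\dd\,\mathrm{Hus}(\rho_m)+O(h\Lambda^2)=\int F\dd P^{(n)}_{\mu_{\rho,n}}+O(h\Lambda^2).
\]

(b) Take $L_j=e^{(\Gamma+\eps)j}$, so that $\sum_{j\le n}\Lambda_j\le CN^\delta$. This time put $A_{t,q}=UA_q$, $b_{n+1}=F$ and $b_t=\int|f_{q_t}|^2\,(b_{t+1}\circ\phi)\dd\nu(q_t)$. By Lemma \ref{l:symbol}, $b_t$ and $b_{t+1}$ lie in $S(\Lambda_{n-t})$. By \eqref{e:egorov1} and \eqref{e:product}, the $t$-th term in Lemma \ref{l:telescope} is $O(h\Lambda_{n-t})$. Hence
\[
\int F\dd\bP^{(n)}_{N,\rho_N}=\tr(\rho_N\Op_N(b_0))+O(N^{\delta-1}).
\]
Since $b_0\in S(N^\delta)$, the trace equals $\int b_0\dd\mu+O(N^{-\theta})=\int F\dd P^{(n)}_\mu+O(N^{-\theta})$.
\end{proof}

\subsection{Beyond the Ehrenfest Time}

From now on the evolution is hyperbolic. We may assume $n\le N^2$, since the upper bounds are otherwise trivial. For $\psi\in L^2(\R^d)$ let
\[
\dd\bQ^{(n)}_\psi=\|\wh M\Op_h(f_{q_n})\cdots\wh M\Op_h(f_{q_0})\psi\|^2_{L^2}\dd\nu^{n+1}
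\]
be the law of the same experiment performed on $\R^d$. By Lemma \ref{l:normal}, the map from $\psi$ to the function of $q$ inside the norm is an isometry up to $O(h^\infty)$.

The proofs rest on two propositions, proved in Appendices \ref{a:plane} and \ref{a:unfold}. The first says that on $\R^d$ the record is classical for $o(N^2)$ steps, for every measurement.

\begin{prop}\label{p:plane}
Suppose $\wh\kappa\psi=e^{i\sigma/h}a$, where $a\in H^2(\R^d)$ and $\sigma$ is a real polynomial of degree at most two. Suppose $\|a\|_{L^2}$ and the Hessian of $\sigma$ are bounded.

\textup{(a)} For $0\le n_0\le n\le N^2$ there is a finite measure $\mu$ on $\T^{2d}$ with
\[
\TV{\bQ^{[n_0,n]}_\psi-P^{[n_0,n]}_\mu}\le C\big(e^{-\gamma n_0}\|h^2\Delta a\|_{L^2}^{1/2}+h\sqrt{n-n_0+1}\big).
\]

\textup{(b)} Suppose also that $a$ is bounded in $C^2$ and supported in a ball of bounded radius. Then $\TV{\bQ^{(n)}_\psi-P^{(n)}_\mu}\le Ch\sqrt{n+1}$, where $\mu$ is the image of $|a(u)|^2\dd u$ under $u\mapsto\kappa^{-1}(u,\nabla\sigma(u))\bmod\Z^{2d}$.
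\end{prop}

The second says that a localized measurement cannot distinguish the torus from $\R^d$. Put $r=2\|M\|r_0=(20\|M\|)^{-1}$. The preimage in $\R^{2d}$ of a closed set $\cC\subset\T^{2d}$ of diameter at most $r$ consists of lattice translates of a set of the same diameter. We call these translates \emph{sheets}. An \emph{anchor} of $\cC$ is a point within distance $r$ of a sheet, or any point if $\cC$ is empty. Fix a real $\chi\in C_c^\infty(\{|z|<4r\})$ equal to $1$ for $|z|\le3r$, and put $\chi_z=\chi(\cdot-z)$. If $z$ is an anchor, then $\chi_z=1$ near its sheet and $\chi_z=0$ near all other sheets.

\begin{prop}\label{p:unfold}
Let the measurement be localized and $n\le N^2$.

\textup{(a)} Let $c$ be a periodic symbol concentrated on a set $\cC\subset\T^{2d}$ of diameter at most $2r_0$, with anchor $z$. Let $\Phi=\Op_N(c)\Phi'$ and $\psi=\Op_h(\chi_z)\Phi$. Then
\[
\TV{\bP^{(n)}_{N,U\Phi}-\bQ^{(n)}_{\wh M\psi}}=O(h^\infty)\|\Phi'\|^2 .
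\]

\textup{(b)} If $\psi$ is microlocalized in a set of diameter at most $r_0$ inside a fixed ball, then $\TV{\bP^{(n)}_{N,\Pi\wh M\psi}-\bQ^{(n)}_{\wh M\psi}}=O(h^\infty)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:trace}]
Fix $a\in C_c^\infty(\R^d)$ of norm one and put $\psi_*=\wh\kappa^{-1}a$. Each $T_z\psi_*$ satisfies the hypotheses of Proposition \ref{p:plane}(b), with $\sigma$ affine. Its classical measure is the translate by $z$ of a fixed probability measure. Averaging over $z$ gives
\begin{equation}\label{e:average}
\Big\|\int_{[0,1]^{2d}}\bQ^{(n)}_{T_z\psi_*}\dd z-P^{(n)}_{\rm Leb}\Big\|_{TV}\le Ch\sqrt{n+1}.
\end{equation}

Let $m$, $\Lambda$ and $g_{t,q}$ be as in the proof of Theorem \ref{t:general}(a), now with no restriction on $\Lambda$. Define smooth periodic symbols
\[
c_q=g_{n,q_n}\#\cdots\#g_{0,q_0},\qquad b=\int F(q)\,\bar c_q\#c_q\dd\nu^{n+1}.
\]
Egorov's theorem is exact for $\wh M$. With \eqref{e:weyl}, this gives
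\begin{gather*}
\int F\dd\bP^{(n)}_{N,\rho}=N^{-d}\tr\Op_N(b)=\sum_{k\in\Z^{2d}}\hat b(Nk),\\
\int_{[0,1]^{2d}}\int F\dd\bQ^{(n)}_{T_z\psi_*}\dd z=\int_{[0,1]^{2d}}\la\Op_h(b\circ M^m)T_z\psi_*,T_z\psi_*\ra\dd z=\hat b(0).
\end{gather*}

It remains to bound the terms with $k\ne0$. Consider the map $\psi\mapsto(\Op_h(\partial^\alpha g_{t,q})\psi)_q$ from $L^2(\R^d)$ to $L^2(\Omega\times\R^d)$. Its norm is $1+O(h^\infty)$ for $\alpha=0$. For any $\alpha$ its norm is at most $C_\alpha L_{|t-m|}^{|\alpha|}$, because composing a symbol with $M^{t-m}$ does not change the norm of its quantization. Leibniz's rule holds for $\#$. Counting terms as in Lemma \ref{l:symbol}, we find that $\psi\mapsto(\Op_h(\partial^\alpha c_q)\psi)_q$ has norm at most $C_\alpha\Lambda^{|\alpha|}$. Since $|F|\le1$, it follows that $\|\Op_h(\partial^\alpha b)\|\le C_\alpha\Lambda^{|\alpha|}$.

Every smooth periodic $c$ satisfies $|\hat c(\ell)|\le\|\Op_h(c)\|$, because
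\[
\hat c(\ell)\Op_h(e_\ell)=\int_{[0,1]^{2d}}\overline{e_\ell(w)}\,T_w^*\Op_h(c)T_w\dd w.
\]
Taking $c=\partial^\alpha b$ with $|\alpha|=K$ gives $|\hat b(Nk)|\le C_K(\Lambda/(N|k|))^K$. Summing over $k\ne0$ and using \eqref{e:average} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
(a) By convexity we may assume $\rho=|\Psi\ra\la\Psi|$. By enlarging $C$ we may assume $n_0\ge2$. Fix $(q_0,q_1)$ and put
\[
\Phi=A_{q_1}UA_{q_0}\Psi=\Op_N(c)U\Psi,\qquad c=f_{q_1}\#(f_{q_0}\circ M^{-1}).
\]
The symbol $c$ is concentrated on $\cC=\supp f_{q_1}\cap M\supp f_{q_0}$. Choose an anchor $z$ in a fixed ball and let $\psi=\Op_h(\chi_z)\Phi$. The unnormalized law of $(q_2,\dots,q_n)$ is $\bP^{(n-2)}_{N,U\Phi}$. By Proposition \ref{p:unfold}(a), it is within $O(h^\infty)$ of $\bQ^{(n-2)}_{\wh M\psi}$.

Put $a=\wh\kappa\wh M\psi$. Both $a$ and $h^2\Delta a$ have the form $\wh\kappa\wh M\Op_h(c')\Phi$ with $c'$ bounded in $\cS$. By \eqref{e:lift}, both are bounded in $L^2$. Proposition \ref{p:plane}(a), with $\sigma=0$ and the window $[n_0-2,n-2]$, gives a measure $\mu_{q_0,q_1}$. Then $\mu=\int(M^{-2})_*\mu_{q_0,q_1}\dd\nu^2$ satisfies the required bound. Its mass differs from $1$ by at most that bound, so normalizing $\mu$ at most doubles the error.

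(b)(i) In the definition of $\psi_*$, take the support of $a$ so small that $\wh M^{-1}\psi_*$ is microlocalized in a set of diameter at most $r_0$. By \eqref{e:frame} and Proposition \ref{p:unfold}(b), $\bP^{(n)}_{N,\rho}$ is within $O(h^\infty)$ of $\int\bQ^{(n)}_{T_z\psi_*}\dd z$. Now apply \eqref{e:average}.

(b)(ii) We may assume $n\ge2$. Note that $\|\Psi[g]\|=1+O(h)$. By \eqref{e:weyl},
\[
\Op_N(e_\ell)\Psi[g]=\Psi[e_\ell(\cdot,\xi_0)g]+O(h|\ell|^2).
\]
Expanding $(f_{q_1}\circ M)f_{q_0}$ in Fourier series and using \eqref{e:product}, we get
\[
A_{q_1}UA_{q_0}\Psi[g]=U\Psi[g_q]+O(h),\qquad g_q(x)=f_{q_1}(M(x,\xi_0))\,f_{q_0}(x,\xi_0)\,g(x).
\]
The set $\supp g_q\times\{\xi_0\}$ lies in $M^{-1}\cC$, with $\cC$ as in (a). So $g_q$ is the periodization of a bump $\tilde g_q\in C_c^\infty(\R^d)$ such that $\psi=\wh M(\tilde g_qe^{i\xi_0\cdot x/h})$ is microlocalized in one sheet of $\cC$. We have $U\Psi[g_q]=\Pi\psi$. By \eqref{e:CS} and Proposition \ref{p:unfold}(b), the unnormalized law of $(q_2,\dots,q_n)$ is within $O(h)$ of $\bQ^{(n-2)}_{\wh M\psi}$.

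Since $E_s=\{u=0\}$ is transverse to $\{\xi=0\}$, the upper left block $X$ of $\kappa M^2$ is invertible. Hence
\[
\kappa M^2=\begin{pmatrix}I&0\\ Y&I\end{pmatrix}\begin{pmatrix}X&0\\0&X^{-T}\end{pmatrix}\begin{pmatrix}I&Z\\0&I\end{pmatrix}
\]
with $Y,Z$ symmetric. The three factors are quantized by a quadratic phase, a dilation, and the Fourier multiplier $e^{ih\nabla\cdot Z\nabla/2}$. The last of these changes $\tilde g_q$ by $O(h)$ in $L^2$. The factor $e^{i\xi_0\cdot x/h}=T_{(0,\xi_0)}$ only translates the result in phase space. Thus $\wh\kappa\wh M\psi=e^{i\sigma/h}a+O_{L^2}(h)$ with $\sigma,a$ as in Proposition \ref{p:plane}(b), and the associated measure is $(M^2)_*(|g_q|^2\dd x\otimes\delta_{\xi_0})$. Apply that proposition and integrate over $(q_0,q_1)$. By the definition of $g_q$, the classical law obtained is $P^{(n)}_\mu$.
\end{proof}

\section{Exactly Solvable Illustrations}

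In this section $d=1$, $p=0$, and
\[
M=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad\lambda=e^\Gamma=\frac{3+\sqrt5}2,\qquad f_q(x,\xi)=f(x-q).
\]
Here $\Omega=\T$ carries Lebesgue measure, and $f\in C^\infty(\T)$ has $\|f\|_{L^2}=1$. Below, $\mu$ ranges over all probability measures on $\T^2$.

\begin{thm}\label{t:sharp}
\textup{(a)} There are a localized measurement of this form and $c>0$ such that, for large $N$ and all $n\ge n_0+2$,
\begin{align}
\inf_\rho\,\inf_\mu\TV{\bP^{[n_0,n]}_{N,\rho}-P^{[n_0,n]}_\mu}&\ge c\min\big(1,\sqrt{n-n_0}/N\big),\label{e:low1}\\
\sup_\rho\,\inf_\mu\TV{\bP^{[n_0,n]}_{N,\rho}-P^{[n_0,n]}_\mu}&\ge c\,e^{-\Gamma n_0}\min\big(1,e^{\Gamma n}/N\big).\label{e:low2}
\end{align}

\textup{(b)} There are a nowhere vanishing $f$ and $c>0$ with the following property. Let $k$ be a large multiple of $3$ and $N=\tr M^k$, so that $N$ is even and $2k\le2t_E$. Then for all $\rho$, $\mu$ and $n_0$,
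\[
\TV{\bP^{[n_0,n_0+2k]}_{N,\rho}-P^{[n_0,n_0+2k]}_\mu}\ge c .
\]
\end{thm}

With $n_0=0$, \eqref{e:low2} matches Theorem \ref{t:general}(a) up to a constant. For $n\ge t_E$, \eqref{e:low1} and \eqref{e:low2} match the two terms of Theorem \ref{t:local}(a). Part (b) shows that the time $2t_E$ in Theorem \ref{t:trace} is optimal, and that Theorem \ref{t:local} is false without localization.

The proof uses an exact formula for the Fourier coefficients of the record. Define
\[
\alpha_j(v)=\int_\T e^{-2\pi ijy}\,\overline{f(y-v/2)}\,f(y+v/2)\dd y .
\]
Then $\alpha_0(0)=1$, $|\alpha_j|$ has period $1$, and $\alpha_j'(0)=i\int e^{-2\pi ijy}\operatorname{Im}(\bar ff')\dd y$. Let $\mathbf e=(1,0)$. For $i\in\Z$, the second component of $M^i\mathbf e$ is $m_i=(\lambda^i-\lambda^{-i})/\sqrt5$.

\begin{prop}\label{p:exact}
For $j_0,\dots,j_n\in\Z$ put $F=e^{2\pi i\sum_tj_tq_t}$. Define $\ell_{n+1}=0$, $\ell_t=M\ell_{t+1}+j_t\mathbf e$, and $v_t=\ell_t''/N$. Then
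\[
\int F\dd\bP^{(n)}_{N,\rho}=\tr(\rho\Op_N(e_{\ell_0}))\prod_{t=0}^n\alpha_{j_t}(v_t),\qquad
\int F\dd P^{(n)}_\mu=\Big(\int e_{\ell_0}\dd\mu\Big)\prod_{t=0}^n\alpha_{j_t}(0).
\]
\end{prop}

\begin{proof}
Let $v=\ell''/N$. By \eqref{e:weyl}, $A_q^*\Op_N(e_\ell)A_q=\overline{f(x-q)}f(x+v-q)\Op_N(e_\ell)$. The substitution $y=x+v/2-q$ gives
\[
\int e^{2\pi ijq}A_q^*\Op_N(e_\ell)A_q\dd q=\alpha_j(v)\,e^{2\pi ij(x+v/2)}\Op_N(e_\ell)=\alpha_j(v)\Op_N(e_{\ell+j\mathbf e}).
\]
Also $U^*\Op_N(e_\ell)U=\Op_N(e_{M\ell})$, since $M$ is symmetric. Applying these two identities for $t=n,\dots,0$ gives the first formula. The second follows from $\int e^{2\pi ijq}|f(x-q)|^2\dd q=\alpha_j(0)e^{2\pi ijx}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
(a) Let $J$ be a large integer, and let $f_*\in C_c^\infty((-\frac1{8J},\frac1{8J}))$ be real with norm one. Take the periodization of
\[
f(y)=2^{-1/2}\big(e^{iy}f_*(y)+f_*(y-\tfrac1{2J})\big).
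\]
For large $J$ the measurement is localized and $\alpha_1(0)\ne0$. The two bumps contribute opposite amounts to $\alpha_J(0)$, so $\alpha_J(0)=0$. Moreover $\alpha_j'(0)=\frac i2\int e^{-2\pi ijy}f_*^2\dd y\ne0$ for $|j|\le J$.

To prove \eqref{e:low1}, take $R=\min(N^2,\lfloor(n-n_0+1)/3\rfloor)$ disjoint triples of consecutive times in $[n_0,n]$. For each triple form $Y=q_t-3q_{t+1}+q_{t+2}\in\T$. Since $I-3M+M^2=0$, the frequencies $(j,-3j,j)$ on a triple give $\ell_t=0$ and $(v_t,v_{t+1},v_{t+2})=(0,j/N,0)$. By Proposition \ref{p:exact}, the $R$ variables are therefore i.i.d.\ under both laws, whatever $\rho$ and $\mu$ are. The Fourier coefficients of their quantum and classical laws are
\[
\alpha_j(0)^2\alpha_{-3j}(j/N)\qquad\text{and}\qquad\alpha_j(0)^2\alpha_{-3j}(0).
\]
These differ by at most $C|j||\alpha_j(0)|^2/N$, so the two laws of $Y$ are within $O(1/N)$ in total variation. For $j=1$ they differ by at least $c/N$. So for some phase $\omega$, the two means of $Z=\cos(2\pi Y+\omega)$ differ by a number $\Delta$ with $c/N\le|\Delta|\le C/N$.

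Let $\varphi_{\rm qu}$ and $\varphi_{\rm cl}$ be the characteristic functions of $Z$. For small $\tau$,
\[
\varphi_{\rm qu}(\tau)/\varphi_{\rm cl}(\tau)=1+i\tau\Delta+O(\tau^2/N),\qquad|\varphi_{\rm cl}(\tau)|\ge1-\tau^2/2.
\]
Take $\tau=\tau_0/\sqrt R$ with $\tau_0$ a small constant. Since $R\le N^2$, we get $|\varphi_{\rm qu}(\tau)^R-\varphi_{\rm cl}(\tau)^R|\ge c\sqrt R/N$. The left side is the difference of the expectations of $e^{i\tau\sum Z}$, which proves \eqref{e:low1}.

To prove \eqref{e:low2}, let $c_0>0$ be small and $k=\min(n,\lfloor\Gamma^{-1}\log(c_0N)\rfloor)$. If $k\le n_0$, then $e^{-\Gamma n_0}\le C/N$ and \eqref{e:low1} suffices. Otherwise take $j_{n_0}=J$, $j_k=1$, and all other $j_t=0$. The classical expectation of $F$ vanishes for every $\mu$, because $\alpha_J(0)=0$. Let $\rho$ project onto an eigenvector of the unitary operator $\Op_N(e_{\ell_0})$. We have
\[
v_k=0,\qquad v_{n_0}=m_{k-n_0}/N,\qquad |v_t|\le(1+J)c_0\lambda^{-t}.
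\]
For small $c_0$, the factors $|\alpha_0(v_t)|$ have product at least $\frac12$, and $|\alpha_J(v_{n_0})|\ge c\,v_{n_0}$. So the quantum expectation has modulus at least $c\lambda^{k-n_0}/N$, which gives \eqref{e:low2}.

(b) Take $f(y)=(1+\frac12\cos2\pi y)^{1/2}\exp(\frac i2\sin6\pi y)$. Then
\[
\alpha_1(0)=\tfrac14,\qquad\alpha_{-3}(0)=0,\qquad\alpha_{-3}'(0)=\tfrac{3\pi i}2 .
\]
The integrand defining $\alpha_0$ has argument in $[-1,1]$, so $\alpha_0$ never vanishes. Fix $i_0\ge1$ so large that $\alpha_{-3}(\lambda^{-i_0}/\sqrt5)$ and $\alpha_1(\lambda^{-i_0\pm1}/\sqrt5)$ are nonzero. Put $n=n_0+2k$ and $t_*=n_0+k+i_0$. Choose
\[
j_{n_0}=j_n=1,\qquad(j_{t_*-1},j_{t_*},j_{t_*+1})=(1,-3,1),
\]
and all other $j_t=0$. The classical expectation vanishes for every $\mu$, because $\alpha_{-3}(0)=0$.

By the Cayley--Hamilton theorem, $I+M^{2k}=NM^k$. So $\ell_t\in N\Z^2$ for $t\le n_0$. Hence $\Op_N(e_{\ell_0})=I$, the factors with $t<n_0$ equal $1$, and those with $t=n_0$ and $t=n$ have modulus $\frac14$. For $n_0<t<n$ we have $v_t=(m_{n-t}+\mathbf 1_{t=t_*})/N$. Since $N=\lambda^k+\lambda^{-k}$, the three factors around $t_*$ tend to nonzero limits as $k\to\infty$.

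The same matrix identity gives $m_i\equiv m_{2k-i}\pmod N$. So $\dist(m_i/N,\Z)\le\lambda^{-|i-k|}$ for $0\le i\le2k$. As $|\alpha_0(v)|\ge\max(c,1-C\dist(v,\Z))$, the remaining factors have a product bounded below in modulus. The quantum expectation is thus bounded away from zero for every $\rho$.
\end{proof}

\begin{rem}
Suppose $f>0$ and $\alpha_1(0)\ne0$, as for a periodized Gaussian. Omit the triple in the proof of (b). The expectation under $P^{(n)}_{\rm Leb}$ is still zero, since $\ell_0\ne0$. So the time in Theorem \ref{t:trace} is optimal for all such $f$.
\end{rem}

\begin{rem}\label{r:coherent}
The measure in Theorem \ref{t:general}(a) cannot be replaced by the defect measure. Let $\psi=(\pi h)^{-1/4}e^{-x^2/2h}$ and let $\rho$ project onto $\Pi\psi$, which has defect measure $\delta_0$. Since $|\la T_w\psi,\psi\ra|=e^{-|w|^2/4h}$, we have $|\tr(\rho\Op_N(e_\ell))|\le Ce^{-\pi|\ell|^2/2N}$ for $|\ell|\le N/10$. Take $F=e^{2\pi iq_n}$, so that $\ell_0=M^n\mathbf e$. Its classical expectation is $\alpha_1(0)$. If this is nonzero, $\bP^{(n)}_{N,\rho}$ and $P^{(n)}_{\delta_0}$ separate by time $\frac12t_E+O(1)$.
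\end{rem}

\appendix

\section{Trajectories on the Real Line}\label{a:plane}

\begin{proof}[Proof of Proposition \ref{p:plane}]
We work in the coordinates \eqref{e:kappa}. Up to a constant phase, $\wh M$ becomes the dilation $\mathcal Da=|\det G|^{-1/2}a\circ G^{-1}$. All norms are $L^2$ norms in $u$ and in the outcomes recorded so far.

\emph{Step 1: amplitudes.} Put $\sigma_t=\sigma\circ G^{-t}$. The graph of $\nabla\sigma_t$ is the image under $M^t$ of the graph of $\nabla\sigma$. The Hessians of $\sigma_t$ are bounded, so the symbols
\[
\tilde f_{t,q}(u,s)=f_q(u,s+\nabla\sigma_t(u))
\]
lie in $S(1)$. They satisfy \eqref{e:normal}, and $e^{-i\sigma_t/h}\Op_h(f_q)e^{i\sigma_t/h}=\Op_h(\tilde f_{t,q})$. The state just before measurement $t$ is therefore $e^{i\sigma_t/h}a_t$, where $a_t\in L^2(\Omega^t\times\R^d)$ is given by
\[
a_0=a,\qquad a_{t+1}=\mathcal DV_ta_t,\qquad V_tb=(\Op_h(\tilde f_{t,q})b)_{q\in\Omega}.
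\]
By Lemma \ref{l:normal}, $V_t^*V_t=I+O(h^\infty)$. In particular $\|a_t\|=\|a\|+O(h^\infty)$.

\emph{Step 2: the amplitudes become smooth.} Put
\[
\cN(b)=h^2\big(\|\nabla^2b\|+\|\nabla b\|+\|b\|\big),\qquad X_k(t)=h^k\|\nabla^ka_t\|.
\]
The dilation contracts $k$-th derivatives by $e^{-k\gamma}$, and $[\partial_j,\Op_h(c)]=\Op_h(\partial_{u_j}c)$. Hence
\begin{align*}
X_1(t+1)&\le e^{-\gamma}(1+O(h^\infty))X_1(t)+Ch,\\
X_2(t+1)&\le e^{-2\gamma}(1+O(h^\infty))X_2(t)+ChX_1(t)+Ch^2 .
\end{align*}
So $X_1(t)\le C(e^{-\gamma t}X_1(0)+h)$ and $X_2(t)\le C(e^{-2\gamma t}X_2(0)+he^{-\gamma t}X_1(0)+h^2)$. Since $X_1(0)^2\le CX_2(0)=C\|h^2\Delta a\|$, we obtain
\begin{equation}\label{e:smooth}
\cN(a_t)\le C\big(e^{-2\gamma t}\|h^2\Delta a\|+h^2\big).
\end{equation}

\emph{Step 3: one measurement, to second order.} Fix $t$ and drop it from the notation. Put $w_q(u)=\tilde f_q(u,0)$ and $w_{q,j}(u)=\partial_{s_j}\tilde f_q(u,0)$. The map $Wb=(w_qb)_q$ is an isometry. By Taylor's formula,
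\[
\tilde f_q=w_q+\sum_js_jw_{q,j}+\sum_{j,k}s_js_kc_{q,jk},\qquad c_{q,jk}\in S(1).
\]
The identity $\Op_h(s_jc)=\frac hi\Op_h(c)\partial_j+\frac h{2i}\Op_h(\partial_{u_j}c)$ then gives
\[
\Op_h(\tilde f_q)b=w_qb+\frac hi\sum_j\Big(w_{q,j}\partial_jb+\tfrac12(\partial_jw_{q,j})b\Big)+O(\cN(b)).
\]
Multiply by $\bar w_q$ and integrate in $q$. The result is
\[
W^*Vb=b+h\big(\beta\cdot\nabla+\tfrac12\dv\beta+i\vartheta\big)b+O(\cN(b)),
\]
where
\[
\beta_j=\frac1i\int\bar w_qw_{q,j}\dd\nu,\qquad\vartheta=\frac12\sum_j\int\overline{\partial_jw_q}\,w_{q,j}\dd\nu .
\]
These functions are bounded with all their derivatives. Differentiating the first identity in \eqref{e:normal} shows that $\beta$ is real, and the second identity shows that $\vartheta$ is real. For small $h$ we can therefore define a unitary operator
\[
Rb(u)=e^{ih\vartheta(u)}\det(I+h\nabla\beta(u))^{1/2}\,b(u+h\beta(u)).
\]
Taylor's formula shows that $Rb$ has the same expansion as $W^*Vb$. Restoring $t$, we have
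\begin{equation}\label{e:second}
\|(W_tR_t)^*V_tb-b\|\le C\cN(b).
\end{equation}

\emph{Step 4: comparison of isometries.} Put $a'_{n_0}=a_{n_0}$ and $a'_{t+1}=\mathcal DW_tR_ta'_t$, so that $\|a'_t\|=\|a_{n_0}\|$. By \eqref{e:second},
\[
\la a_{t+1},a'_{t+1}\ra=\la(W_tR_t)^*V_ta_t,a'_t\ra=\la a_t,a'_t\ra+O(\cN(a_t)).
\]
Summing over $n_0\le t\le n$ and using \eqref{e:smooth} gives
\begin{equation}\label{e:overlap}
\|a_{n+1}-a'_{n+1}\|^2\le C\big(e^{-2\gamma n_0}\|h^2\Delta a\|+(n-n_0+1)h^2\big).
\end{equation}
Let $P'$ be the law of $(q_{n_0},\dots,q_n)$ under the density $|a'_{n+1}|^2$. By \eqref{e:CS} and \eqref{e:overlap}, the distance from $P'$ to $\bQ^{[n_0,n]}_\psi$ obeys the bound in (a).

\emph{Step 5: shadowing.} The operators $R_t$ and $\mathcal D$ transport densities, and $W_t$ multiplies them by $|w_{t,q}|^2$. So $P'$ has the following description. Draw $u_{n_0}$ from the finite measure $(\int|a_{n_0}|^2\dd\nu^{n_0})\dd u$. Define $y_t$ and $u_{t+1}$ by
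\[
u_t=y_t+h\beta_t(y_t),\qquad u_{t+1}=Gy_t .
\]
Then draw the $q_t$ independently, with densities $|w_{t,q}(y_t)|^2$.

Put $\bar u=G^{-n}y_n$ and $\zeta=(\bar u,\nabla\sigma(\bar u))$. Since $y_{t-1}=G^{-1}y_t+O(h)$ and $\|G^{-1}\|<1$,
\begin{equation}\label{e:shadow}
|y_t-G^t\bar u|\le Ch,\qquad n_0\le t\le n .
\end{equation}
Also $w_{t,q}(G^t\bar u)=f_q(M^t\zeta)$. So the functions $q\mapsto|w_{t,q}(y_t)|$ and $q\mapsto|f_q(M^t\zeta)|$ are real unit vectors in $L^2(\Omega)$ at distance $O(h)$. Their inner product is at least $1-Ch^2$. Their tensor products over $t$ are therefore at distance at most $Ch\sqrt{n-n_0+1}$. By \eqref{e:CS}, part (a) follows, with $\mu$ the distribution of $\zeta$ on the torus.

\emph{Step 6: the initial measure.} Under the hypotheses of (b), take $n_0=0$. Then $\|h^2\Delta a\|\le Ch^2$. It remains to show that the distribution of $\bar u$ is within $Ch\sqrt{n+1}$ of $\varrho\dd u$, where $\varrho=|a|^2$.

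Write $u_0=\Xi(\bar u)$, where $\Xi$ is a diffeomorphism. By \eqref{e:shadow}, $|\Xi(\bar u)-\bar u|\le Ch$ and
\[
\det\nabla\Xi=\prod_{t=0}^n\det(I+h\nabla\beta_t(y_t))=e^Y,\qquad Y=h\sum_{t=0}^nd_t+O((n+1)h^2),
\]
where $d_t(\bar u)=(\dv\beta_t)(G^t\bar u)$. The density of $\bar u$ is $\varrho'=e^Y\varrho\circ\Xi$. It has the same mass as $\varrho$, so
\[
\|\varrho-\varrho'\|_{L^1}=2\int(\varrho-\varrho')_+\le2\int\varrho\,|Y|+2\int|\varrho-\varrho\circ\Xi| .
\]
The last integral is $O(h)$. To bound the other, observe that $d_t$ is the divergence of the vector field $\bar u\mapsto G^{-t}\beta_t(G^t\bar u)$. For $j\le t$, integration by parts gives
\[
\Big|\int\varrho\,d_jd_t\Big|=\Big|\int G^{-t}\beta_t(G^t\bar u)\cdot\nabla(\varrho\,d_j)\Big|\le C\big(\|G^{-t}\|+\|G^{j-t}\|\big)\le Ce^{-\gamma(t-j)} .
\]
Hence $\int\varrho\,(\sum_td_t)^2\le C(n+1)$. Since $n\le N^2$, this gives $\int\varrho\,|Y|\le Ch\sqrt{n+1}$, which proves (b).
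\end{proof}

\section{Unfolding the Torus}\label{a:unfold}

\begin{proof}[Proof of Proposition \ref{p:unfold}]
(a) We follow the state on the torus and lift it to $\R^d$ after each measurement. Put $\Phi_{-1}=\Phi$ and $\Phi_t=A_{q_t}U\Phi_{t-1}$. Define
\[
\cC_{-1}=\cC,\qquad\cC_0=\supp f_{q_0}\cap M\cC,\qquad\cC_t=\supp f_{q_t}\cap M\supp f_{q_{t-1}}\quad(t\ge1).
\]
All these sets have diameter at most $r$. We can write $\Phi_t=\Op_N(c_t)\Phi'_t$ with $c_t$ concentrated on $\cC_t$. Namely, $(c_{-1},\Phi'_{-1})=(c,\Phi')$, $(c_0,\Phi_0')=(f_{q_0}\#(c\circ M^{-1}),U\Phi')$, and
\[
c_t=f_{q_t}\#(f_{q_{t-1}}\circ M^{-1}),\qquad\Phi'_t=U^2\Phi_{t-2}\qquad(t\ge1).
\]
The measurement preserves total probability, so $\int\|\Phi'_t\|^2\dd\nu^{t+1}\le C\|\Phi'\|^2$.

We choose anchors $z_t$ of $\cC_t$ inductively, starting from $z_{-1}=z$. The image under $M$ of the sheet of $z_{t-1}$ has diameter at most $\frac1{20}$, so it meets at most one sheet of $\cC_t$. If it meets one, let $z_t$ be an anchor of that sheet. Otherwise let $z_t$ be any anchor at bounded distance from $Mz_{t-1}$. Taking the first suitable point of a fixed dense sequence makes these choices measurable.

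With this choice, $\chi_{z_t}$ and $\chi_{z_{t-1}}\circ M^{-1}$ are locally constant and equal near the preimage of $\cC_t\cap M\cC_{t-1}$. To see this, let $\Sigma_t$ be the sheet of $z_t$, and suppose that a point lies in both $\Sigma_t+k$ and $M\Sigma_{t-1}+k'$. Then $M\Sigma_{t-1}$ meets $\Sigma_t+k-k'$, so $k=k'$. Near that point both cutoffs equal $\mathbf 1_{k=0}$.

Put $\psi_t=\Op_h(\chi_{z_t})\Phi_t$, so that $\psi_{-1}=\psi$. Near $\cC_t$ we have $(\chi_{z_t}\#\chi_{z_t})^{\rm per}=1+O(h^\infty)$. By \eqref{e:lift},
\begin{equation}\label{e:samenorm}
\|\psi_t\|_{L^2}^2=\|\Phi_t\|_{H_N}^2+O(h^\infty)\|\Phi'_t\|^2 .
\end{equation}
Next, $\psi_t-\Op_h(f_{q_t})\wh M\psi_{t-1}=\Op_h(b_t)U\Phi'_{t-1}$, where
\[
b_t=\big(\chi_{z_t}\#f_{q_t}-f_{q_t}\#(\chi_{z_{t-1}}\circ M^{-1})\big)\#(c_{t-1}\circ M^{-1}).
\]
Each term of the expansion of $b_t$ is $O(h^\infty)$ outside the preimage of $\supp f_{q_t}\cap M\cC_{t-1}$. This set is contained in $\cC_t\cap M\cC_{t-1}$, so on its preimage the terms cancel by the previous paragraph. Both cutoffs are supported at bounded distance from $z_t$. Thus $b_t(\cdot+z_t)=O(h^\infty)$ in $\cS(\R^{2d})$, and \eqref{e:lift} gives
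\[
\|\psi_t-\Op_h(f_{q_t})\wh M\psi_{t-1}\|_{L^2}=O(h^\infty)\|\Phi'_{t-1}\| .
\]
We propagate these $n+1\le N^2+1$ errors by the evolution on $\R^d$, which is isometric up to $O(h^\infty)$. In $L^2(\Omega^{n+1}\times\R^d)$ we obtain
\[
\big\|\psi_n-\Op_h(f_{q_n})\wh M\cdots\Op_h(f_{q_0})\wh M\psi\big\|=O(h^\infty)\|\Phi'\| .
\]
Together with \eqref{e:CS} and \eqref{e:samenorm}, this proves (a).

(b) Let $\psi$ be microlocalized in $\Sigma$. Choose a periodic $c\in S(1)$ that equals $1$ within distance $r_0/4$ of $\Sigma$ and whose support in $\T^{2d}$ has diameter at most $2r_0$. Take an anchor $z\in\Sigma$. Then
\[
\Op_N(c)\Pi\psi=\Pi\Op_h(c)\psi=\Pi\psi+O(h^\infty),\qquad
\Op_h(\chi_z)\Pi\psi=\sum_kT_k\Op_h(\chi_{z-k})\psi=\psi+O(h^\infty),
\]
since the terms with $k\ne0$ are $O(h^\infty|k|^{-\infty})$. For the same reason $\|\Pi\psi\|^2=\sum_k\la\psi,T_k\psi\ra$ is bounded. Apply (a) with $\Phi'=\Pi\psi$, and use \eqref{e:CS} and $U\Pi=\Pi\wh M$.
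\end{proof}

\begin{thebibliography}{HRR2}

\bibitem[AN]{AN} N.~Anantharaman and S.~Nonnenmacher, \emph{Half-delocalization of eigenfunctions for the Laplacian on an Anosov manifold}, Ann. Inst. Fourier \textbf{57} (2007).

\bibitem[BBFF]{BBFF} M.~Ballesteros, T.~Benoist, M.~Fraas and J.~Fr\"ohlich, \emph{The appearance of particle tracks in detectors}, arXiv:2007.00785.

\bibitem[BDB]{BDB} F.~Bonechi and S.~De Bi\`evre, \emph{Exponential mixing and $|\ln\hbar|$ time scales in quantized hyperbolic maps on the torus}, Comm. Math. Phys. \textbf{211} (2000); arXiv:chao-dyn/9910014.

\bibitem[BFF]{BFF} T.~Benoist, M.~Fraas and J.~Fr\"ohlich, \emph{The appearance of particle tracks in detectors II: the semi-classical realm}, arXiv:2202.09558.

\bibitem[BO]{BO} Y.~Borns-Weil and I.~Oltman, \emph{Particle trajectories for quantum maps}, arXiv:2210.03224.

\bibitem[DJ]{DJ} S.~Dyatlov and M.~J\'ez\'equel, \emph{Semiclassical measures for higher-dimensional quantum cat maps}, arXiv:2108.10463.

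\bibitem[FND]{FND} F.~Faure, S.~Nonnenmacher and S.~De Bi\`evre, \emph{Scarred eigenstates for quantum cat maps of minimal periods}, Comm. Math. Phys. \textbf{239} (2003); arXiv:nlin/0207060.

\bibitem[GZ]{GZ} J.~Galkowski and M.~Zworski, \emph{Classical-quantum correspondence in Lindblad evolution}, with an appendix by Z.~Huang and M.~Zworski, arXiv:2403.09345.

\bibitem[HRR1]{HRR1} F.~Hern\'andez, D.~Ranard and C.~J.~Riedel, \emph{Classical correspondence beyond the Ehrenfest time for open quantum systems with general Lindbladians}, arXiv:2307.05326.

\bibitem[HRR2]{HRR2} F.~Hern\'andez, D.~Ranard and C.~J.~Riedel, \emph{The threshold for quantum-classical correspondence is $D\sim\hbar^{4/3}$}, arXiv:2512.17623.

\bibitem[LG]{LG} A.~J.~Leggett and A.~Garg, \emph{Quantum mechanics versus macroscopic realism: is the flux there when nobody looks?}, Phys. Rev. Lett. \textbf{54} (1985).

\bibitem[Li]{Li} Z.~Li, \emph{Long time quantum-classical correspondence for open systems in trace norm}, arXiv:2408.16953.

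\bibitem[Zw]{Zw} M.~Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
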